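\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\q}{\mathbf q}
\newcommand{\cc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Gens}{\mathfrak S}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
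\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sX}{\mathsf X}
\newcommand{\as}{\bm\alpha}
\newcommand{\bs}{\bm\beta}
\newcommand{\gs}{\bm\gamma}
\newcommand{\ds}{\bm\delta}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\CFK}{CFK}
\DeclareMathOperator{\HFK}{HFK}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Al}{Al}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[A short proof of the filtered mapping cone formula]
{A short proof of the filtered mapping cone formula for cables of the knot meridian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Zhou's formula for the knot Floer complex of the
$(n,1)$--cable of the meridian in a nonzero integral surgery on a knot in a
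rational homology sphere. It uses no exact triangle and no earlier surgery
formula. We construct one chain map that respects the filtrations of many
cables at once. Small triangles and the finite rank of the knot Floer homology
of the dual knot then force this map to be a homotopy equivalence.
\end{abstract}

\maketitle

\section{Introduction}

The mapping cone formula of Ozsv\'ath and Szab\'o \cite{OSinteger,OSrational}
expresses the Heegaard Floer complex of a surgery on a knot $K$ through the knot
Floer complex of $K$. Following ideas of Eftekhary \cite{Eft}, Hedden and Levine
\cite{HL} put a second filtration on the cone, which computes the complex of the
dual knot. Truong \cite{Truong} treated the $(n,1)$--cable of the meridian in
large surgeries. Zhou \cite{Zhou} obtained a common generalization and applied it
to homology concordance. His theorem is the subject of this paper.

The proofs in \cite{HL,Zhou} combine a filtered large surgery theorem with a
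filtered exact triangle. They require Alexander grading computations for
triangles, rectangles and pentagons, and the maps become filtered only after
several truncations. Another route, attributed to Zemke in \cite{Zhou}, is to
apply a link surgery formula to $K\#T_{2,2n}$. For $n=1$ and knots in
$L$--spaces this is carried out in \cite{HHSZ}, where homological perturbation
reduces an infinitely generated complex to the required cone. Zemke
\cite{ZemGeneral} has since proved the link surgery formula, with its version for
sublinks, from a new exact triangle of Lagrangians with local systems. That
removes the large surgeries and the truncations. To reach Zhou's theorem this
way, one must prove the exact triangle, compute the surgery complex of the link,
and reduce it.

The proof below needs none of these steps. We place basepoints $p_0,\dots,p_M$ in
a long winding region, so that $(p_0,p_n)$ represents the $(n,1)$--cable and every
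adjacent pair $(p_j,p_{j+1})$ represents the dual knot. A triangle count and a
homotopy, which we never have to compute, give a map $\Phi$ from the complex of
the surgery to the mapping cone. Small triangles cancel the generators in the
winding region against their images. For a generator of $\Cone(\Phi)$ that
survives all cancellation, the Alexander gradings given by the $M$ adjacent pairs
form a nonconstant arithmetic progression. On the other hand, these gradings are
bounded independently of $M$, since the pairs all describe one knot. For large
$M$, therefore, nothing survives.

Several ingredients are borrowed. Winding regions and small triangles come from
the large surgery theorem \cite{OSknot,Ras}. Basepoints in the winding region
were used for the meridian by Hedden \cite{Hedden} and for its cables by Truong
\cite{Truong}. Zemke \cite{ZemGeneral} also maps directly into the cone, and our
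auxiliary curve $\delta_g$ is modeled on his second meridian. The acyclicity of
the two ends of the cone is the usual observation of \cite{OSinteger,HL}. Bounds
on the Alexander grading are also used to show that maps are isomorphisms in
sutured instanton theory; see for example \cite{LY}. What we add is the
simultaneous use of all the $p_j$, and the resulting argument that replaces the
exact triangle. Unlike \cite{ZemGeneral}, this argument needs a nonzero framing,
as does Zhou's theorem.

\subsection{Statement of the main theorem}\label{ssec:statement}
We work over $\F=\Z/2\Z$ with the conventions of \cite{HL}. Let $K$ be an
oriented knot of order $d$ in a rational homology sphere $Y$, with right-handed
meridian $\mu$ and a longitude $\lambda$. A rational Seifert surface $F$ has
boundary $d\lambda-k\mu$ for some $k\in\Z$. We assume that the framing is nonzero,
meaning $k\ne0$. For $n\ge1$, let $K_{n,\lambda}\subset Y_\lambda=Y_\lambda(K)$ be
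the $(n,1)$--cable of $-\mu$, framed by the boundary torus of the knot exterior.
The surgery solid torus has longitude $-\mu$ and meridian $\lambda$, so
$K_{n,\lambda}$ is the curve of class $\lambda-n\mu$ on that torus.

Let $W$ be the $2$--handle cobordism from $Y$ to $Y_\lambda$. Let $C$ be the core
of the handle and $\hat F$ the capped-off surface, oriented so that
$\PD[C]|_Y=\PD[K]$ and $\langle\PD[C],[\hat F]\rangle=k$. For
$\fv\in\Spin^c(W)$ and $s\in\Q$, put
\[
s(\fv)=\frac{\langle c_1(\fv),[\hat F]\rangle+k}{2d},\qquad
c(s)=\frac{(2ds-k)^2}{4dk}+\frac{2-3\sign(k)}4 .
\]
The pair $(\fv|_Y,s(\fv))$ determines $\fv$, because adding the dual of the cocore
changes $s(\fv)$ by $\pm1$. Fix $\ft\in\Spin^c(Y_\lambda)$, and list its extensions
to $W$ as $(\fv_l)_{l\in\Z}$ with $\fv_{l+1}=\fv_l+\PD[C]$. Set $\fs_l=\fv_l|_Y$ and
$s_l=s(\fv_l)$. Then
\[
\fs_{l+1}=\fs_l+\PD[K],\qquad s_{l+1}=s_l+k/d .
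\]
The pair $(\fs_l,s_l)$ describes the relative spin$^c$ structure called $\xi_l$ in
\cite{HL,Zhou}. The choice of origin for $l$ will not matter.

Take two copies $A_l^\infty$ and $B_l^\infty$ of $\CFK^\infty(Y,K,\fs_l)$, and let
\[
e_l=\frac{2nds_l+nk-n^2d}{2k}.
\]
Assign two filtration levels and a grading to a generator $[\x,i,j]$ as follows.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & \II & \JJ & \gr\\ \hline
A_l^\infty & \max\{i,j-s_l\} & \max\{i-n,j-s_l\}+e_l & \gr_w(\x)+2i+c(s_l)\\
B_l^\infty & i & i-n+e_l & \gr_w(\x)+2i+c(s_l)-1
\end{array}
\end{equation}
Let $v_l\colon A_l^\infty\to B_l^\infty$ be the identity, and let
$h_l\colon A_l^\infty\to B_{l+1}^\infty$ be the flip map, recalled in
\eqref{eq:flip}. Write $X^\infty_{\lambda,\ft,n,a,b}$ for the cone of
\begin{equation}\label{eq:cone}
v+h\colon\ \bigoplus_{l=a}^bA_l^\infty\longrightarrow
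\begin{cases}
\bigoplus_{l=a+1}^{b}B_l^\infty & \text{if }k>0,\\[3pt]
\bigoplus_{l=a}^{b+1}B_l^\infty & \text{if }k<0,
\end{cases}
\end{equation}
where a map is omitted if its target is absent.

\begin{theorem}[Zhou \cite{Zhou}]\label{thm:main}
For all $a\ll0$ and $b\gg0$, there is a grading-preserving, doubly-filtered chain
homotopy equivalence over $\F[U,U^{-1}]$ between
$\CFK^\infty(Y_\lambda,K_{n,\lambda},\ft)$ and
$(X^\infty_{\lambda,\ft,n,a,b},\II,\JJ)$.
\end{theorem}

\begin{remark}
The ranges in \eqref{eq:cone} are those of \cite{HL}, whose cone Zhou refilters.
The statement in \cite{Zhou} displays only the first range, and the proof there is
written for $k>0$. The second range is needed when $k<0$. For $-1$ surgery on the
unknot, the first range would make the homology of the subquotient $\II=0$ have
rank three instead of one.
\end{remark}

\begin{remark}
Taking $n=1$ gives the Hedden--Levine formula for rational homology spheres, and
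forgetting $\JJ$ gives the Ozsv\'ath--Szab\'o formula. Thus both are reproved
here. The formula for rational surgeries is deduced from Theorem~\ref{thm:main} in
\cite[Section 7]{Zhou} by a connected sum with a knot in a lens space.
\end{remark}

\subsection*{Organization}
Section~\ref{sec:prelim} lists the background that we use.
Section~\ref{sec:alex} describes the Heegaard triple and computes its gradings.
Section~\ref{sec:map} constructs $\Phi$, and Section~\ref{sec:proof} shows that it
is a homotopy equivalence.

\section{Preliminaries on knot Floer complexes}\label{sec:prelim}

\subsection{Gradings, triangles and the flip map}
We identify homotopy classes of polygons with their domains, and write $\ind$ for
the Maslov index. For a basepoint $o$, the complex $\CF^-(\as,\bs,o)$ is free over
$\F[U]$ on $\T_\alpha\cap\T_\beta$. Its absolute grading satisfies
$\gr_o(\x)-\gr_o(\y)=\ind\phi-2n_o(\phi)$ for $\phi\in\pi_2(\x,\y)$. For $S^3$ and
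for connected sums of copies of $S^1\times S^2$, we normalize so that the top
homology class in the torsion spin$^c$ structure has grading $0$.

We use the invariance of knot Floer homology \cite{OSknot,OSrational,Ras}, the
associativity of triangle maps up to homotopy \cite[Section 8]{OSclosed}, and the
following standard facts.

\begin{enumerate}[label=(P\arabic*),leftmargin=*,itemsep=4pt]
\item\label{P:alex}
A diagram $(\Sigma,\as,\bs,w,z)$ represents the knot that runs from $z$ to $w$ in
the complement of $\as$ and returns in the complement of $\bs$. For a knot $K$ in a
rational homology sphere,
\[
\fs_z(\x)=\fs_w(\x)+\PD[K],\qquad \gr_w(\x)-\gr_z(\x)=2A(\x),
\]
where $A$ is the Alexander grading; see \cite[Sections 2--3]{HL} and
\cite{ZemGradings}. The complex $\CFK^\infty(Y,K,\fs)$ has $\F$--basis
$[\x,i,j]=U^{-i}\x$, where $\fs_w(\x)=\fs$, $i\in\Z$ and $j=i+A(\x)$.

\item\label{P:triple}
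Suppose that $\beta_g$ is a meridian of $K$ and $\gamma_g$ a longitude of class
$\lambda$, and that $\gamma_i$ is a small Hamiltonian translate of $\beta_i$ for
$i<g$. Suppose that $z$ and $w$ are the ends of a short arc that crosses $\beta_g$
and no other curve. The triple $(\Sigma,\as,\gs,\bs)$ then describes $W$ reversed,
as a cobordism from $Y_\lambda$ to $Y$. For $\psi\in\pi_2(\q,\Theta,\x)$ and
$o\in\{w,z\}$,
\begin{align}
\gr_o(\q)+\gr_o(\Theta)&=\gr_o(\x)+c\bigl(s(\fs_o(\psi))\bigr)+\ind\psi-2n_o(\psi),
\label{eq:OSgr}\\
\fs_z(\psi)&=\fs_w(\psi)+\PD[C].\label{eq:core}
\end{align}
The first equation is the grading formula of \cite[Section 7]{OSfour}: the
reversed cobordism has $\chi=1$ and $[\hat F]^2=-dk$, so its grading shift is
$-c(s(\fv))$. The second is \cite[Lemma 3.9]{ZemGradings}, where knots are oriented
oppositely. Neither is affected by splicing disks into $\psi$ or by isotopies of
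$\beta_g$ that miss $w$ and $z$. So $\beta_g$ and $\gamma_g$ need not be in minimal
position. Every spin$^c$ structure extending $\fs_o(\q)$ and $\fs_o(\x)$ equals
$\fs_o(\psi)$ for some $\psi$ \cite[Section 8]{OSclosed}.

\item\label{P:transition}
Suppose that $\ds$ is obtained from $\bs$ by isotopies and handleslides missing
$o$, and that $(\Sigma,\as,\bs,\ds,o)$ is admissible. Counting triangles against a
cycle that represents the top class of $\CF^-(\bs,\ds,o)$ gives the
\emph{transition map} $\CF^-(\as,\bs,o)\to\CF^-(\as,\ds,o)$. It is a
grading-preserving homotopy equivalence \cite{OSclosed,JTZ}.

\item\label{P:flip}
Moving the basepoint from $z$ to $w$, with the accompanying transition maps, gives
a homotopy equivalence $\Psi\colon\CF^-(\as,\bs,z)\to\CF^-(\as,\bs,w)$ that
preserves gradings and spin$^c$ structures. Since $b_1(Y)=0$, its homotopy class
is independent of all choices \cite{JTZ,ZemGraph}. The flip map is
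\begin{equation}\label{eq:flip}
h_l[\x,i,j]=U^{s_l-j}\Psi(\x).
\end{equation}
\end{enumerate}

We will also use three elementary identities:
\begin{equation}\label{eq:c}
\begin{gathered}
c(s+k/d)=c(s)+2s,\qquad c(s+1)-2c(s)+c(s-1)=2d/k,\\
\tfrac12\bigl(c(s_l)-c(s_l-n)\bigr)=e_l-n .
\end{gathered}
\end{equation}

\subsection{Complexes with several gradings}\label{ssec:multi}
Let $M\ge\max\{n,2\}$ be an integer, to be chosen in Section~\ref{sec:proof}. Put
$R=\F[u_0,\dots,u_M]$ and $\fm=(u_0,\dots,u_M)$. We grade $R$ by
$\deg=(\deg_0,\dots,\deg_M)$, where $\deg_ju_j=-2$ and $\deg_ju_i=0$ for $i\neq j$.
An \emph{$R$--complex} is a finitely generated free $\Q^{M+1}$--graded $R$--module
with a differential of degree $-\one=(-1,\dots,-1)$. Its \emph{generators} are the
elements of a homogeneous basis. An \emph{equivalence} is a homotopy equivalence
of degree zero. Its inverse and the homotopies can be taken homogeneous.

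With $r_+=\max\{r,0\}$, define for $t\in\Z$ the monomials
\[
\omega_t=\prod_{j=0}^Mu_j^{(j-t)_+},\qquad \zeta_t=\prod_{j=0}^Mu_j^{(t-j)_+}.
\]

We specialize an $R$--complex $\sD$ in two ways. First, let $\sD^\infty$ be the
complex over $\F[U,U^{-1}]$ obtained by setting $u_0=U$ and all other variables
equal to $1$. For a generator $\xi$, give $U^{-i}\xi$ the filtration levels and
grading
\begin{equation}\label{eq:dictionary}
\II=i,\qquad \JJ=i+\tfrac12(\deg_0\xi-\deg_n\xi),\qquad \gr=\deg_0\xi+2i .
\end{equation}
If the degree of a map is a multiple of $\one$, then a matrix entry
$\prod u_j^{m_j}$ lowers $\II$ by $m_0$ and $\JJ$ by $m_n$. Hence an equivalence of
$R$--complexes specializes to a grading-preserving, doubly-filtered homotopy
equivalence.

Second, for $0\le j<M$, let $\widehat\sD^j$ be the complex over $\F$ obtained by
setting $u_j=u_{j+1}=0$ and all other variables equal to $1$. It splits as a direct
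sum according to the \emph{Alexander grading}
\[
\Al_j=\tfrac12(\deg_j-\deg_{j+1}),
\]
and equivalences respect this splitting.

\section{Alexander gradings in the surgery triple}\label{sec:alex}

\subsection{The winding region}
Fix a diagram $(\Sigma,\as,\bs,w,z)$ for $K$, of genus $g\ge3$, in which $\beta_g$
is a meridian with $w$ and $z$ next to it on opposite sides. We require that
$\beta_g$ meet $\as$ in a single point $x_*\in\alpha_g$. This diagram does not
depend on $M$. Compressing $\Sigma$ along $\beta_1,\dots,\beta_{g-1}$ gives the
boundary torus of the knot exterior.

Let $0<\epsilon<1/(4M)$. Choose oriented coordinates
$(x,y)\in[-M-\frac12,\frac32]\times\mathbb R/\Z$ on an annular neighborhood $N$ of
$\beta_g$ with the following properties; see Figure~\ref{fig}. The knot crosses $N$
from left to right, so that $\mu$ points upward, and $\as\cap N=\{y=0\}$. Up to
rounding two corners, $\beta_g$ is the union of the horizontal segment
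\[
\sigma=[\tfrac14-M,\tfrac34]\times\{-\epsilon\}
\]
and the straight segment from $(\frac14-M,-\epsilon)$ up to $(\frac34,1-\epsilon)$.

Let $\gamma_g$ be the spiral $\{y\equiv x\}$ in $N$, closed up outside $N$ to a curve
of class $\lambda$ that misses $\beta_1,\dots,\beta_{g-1}$. Any $\lambda$ can be
realized, by twisting outside $N$. For $i<g$, let $\gamma_i$ be a small Hamiltonian
translate of $\beta_i$ meeting it in two points $\theta_i^\pm$. There are two
\emph{thin bigons} from $\theta_i^+$ to $\theta_i^-$. We call a periodic domain
\emph{thin} if it is supported near $\beta_1\cup\dots\cup\beta_{g-1}$.

\begin{figure}[ht]
\begin{tikzpicture}[x=2.8cm,y=5.5cm,every node/.style={font=\small}]
\begin{scope}
\clip (-3.05,-0.27) rectangle (1.05,0.97);
\fill[black!15] (-2.33,0)--(-1,0)--(-1.12,-0.12)--(-2.75,-0.12)--cycle;
\draw[red,thick] (-3.1,0)--(1.1,0);
\foreach \m in {-4,...,1}
  {\draw[green!50!black,thick] (\m-0.3,-0.3)--(\m+1,1);}
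\draw[blue,thick] (-2.75,-1.12)--(0.75,-0.12)--(-2.75,-0.12)
  --(0.75,0.88)--(-2.75,0.88)--(0.75,1.88);
\end{scope}
\foreach \m in {0,...,3}
  {\fill (0.5-\m,-0.12) circle (2pt); \fill (0.5-\m,0.88) circle (2pt);
   \node[below left] at (0.5-\m,-0.12) {$p_{\m}$};
   \node[above] at (0.5-\m,0.88) {$p_{\m}$};}
\foreach \m in {0,1,2}
  {\node[below right,inner sep=1pt] at (-0.12-\m,-0.12) {$\theta_{\m}$};
   \node[above left,inner sep=1pt] at (-0.12-\m,0.88) {$\theta_{\m}$};
   \node[below right,inner sep=1pt] at (0-\m,0) {$q_{\m}$};}
\node[above left,inner sep=1pt] at (-0.468,0.532) {$\eta_1$};
\node[above left,inner sep=1pt] at (-1.868,0.132) {$\eta_2$};
\node[above left,inner sep=1pt] at (-2.33,0) {$x_*$};
\node[red,right] at (1.05,0) {$\alpha_g$};
\node[blue,above] at (-1.15,0.35) {$\beta_g$};
\node[green!50!black,right] at (0.47,0.43) {$\gamma_g$};
\end{tikzpicture}
\caption{Part of the universal cover of $N$ for $M=3$, with $\epsilon$
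exaggerated. The two horizontal blue segments are lifts of $\sigma$. The points
$w_j$ and $z_j$ lie just above and just below $p_j$. The part of $\psi_{\x,1}$ in
$N$ is shaded.}\label{fig}
\end{figure}

For $0\le j\le M$, let $p_j=(\frac12-j,-\epsilon)\in\sigma$, and let $w_j$ and $z_j$
lie just above and just below $p_j$. In the diagram $(\Sigma,\as,\bs)$, every $w_j$
lies in the region of $w$ and every $z_j$ in the region of $z$. In
$(\Sigma,\as,\gs)$, the three points $w_j,p_j,z_j$ lie in one region.

The curve $\gamma_g$ meets $\sigma$ at $\theta_m=(-m-\epsilon,-\epsilon)$ for
$0\le m<M$, and $\theta_m$ lies between $p_m$ and $p_{m+1}$. Just above $\theta_m$, it
meets $\alpha_g$ at $q_m=(-m,0)$. If $m>0$, it goes on to cross the slanted part of
$\beta_g$ at a point $\eta_m$, and then arrives at $\theta_{m-1}$. There are no other
points in $\gamma_g\cap\beta_g$. Put
$\Theta_m=\{\theta_1^+,\dots,\theta_{g-1}^+,\theta_m\}\in\T_\gamma\cap\T_\beta$.

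For $\x\in\T_\alpha\cap\T_\beta$ and $0\le t<M$, define
$\x_t\in\T_\alpha\cap\T_\gamma$ by replacing $x_*$ with $q_t$ and the other
coordinates with their nearest points. Every generator containing $q_t$ has this
form. The \emph{small triangle} $\psi_{\x,t}\in\pi_2(\x_t,\Theta_t,\x)$ is a disjoint
union of $g$ embedded triangles. One of them lies between $\sigma$ and $\alpha_g$ and
has corners $q_t,\theta_t,x_*$, and the others lie in thin bigons. As in
\cite[Section 4]{OSknot}, it has index $0$ and $\#\mathcal M(\psi_{\x,t})=1$. It
covers exactly those $w_j$ with $j>t$, and no $z_j$.

\begin{lemma}\label{lem:knot}
For $i<j$, the diagram $(\Sigma,\as,\gs,p_i,p_j)$ represents
$(Y_\lambda,K_{j-i,\lambda})$.
\end{lemma}

\begin{proof}
Both points lie on a parallel copy $\gamma'$ of $\gamma_g$. Travel from $p_j$ to
$p_i$ along $\sigma$, which misses $\as$. Return along the arc of $\gamma'$ that
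leaves $N$, which misses $\gs$. This loop is embedded in the boundary torus of the
knot exterior. It is obtained from $\gamma'$ by omitting $j-i$ turns of the spiral,
so its class is $\lambda-(j-i)\mu$.
\end{proof}

Let $\sC$ be the $R$--complex generated by the $\q\in\T_\alpha\cap\T_\gamma$ with
$\fs_{p_0}(\q)=\ft$, where $\deg_j\q=\gr_{p_j}(\q)$ and a disk $\phi$ is counted with
weight $\prod_ju_j^{n_{p_j}(\phi)}$. The additional variables only record
multiplicities of the disks counted in $\CF^-(\as,\gs,p_0)$. By
Lemma~\ref{lem:knot} and \ref{P:alex},
\begin{equation}\label{eq:Cinfty}
\sC^\infty=\CFK^\infty(Y_\lambda,K_{n,\lambda},\ft).
\end{equation}
For the same reasons, for every $j$ the group $H_*(\widehat\sC^j)$ is a summand of
$\widehat{\HFK}(Y_\lambda,K_{1,\lambda})$, and $\Al_j$ is its usual Alexander
grading.

\subsection{Two cycles}
A polygon with an edge on $\bs$ has a \emph{$w$--weight} $\prod_ju_j^{n_{w_j}}$ and a
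\emph{$z$--weight} $\prod_ju_j^{n_{z_j}}$. Accordingly $(\Sigma,\gs,\bs)$ gives two
$R$--complexes, graded by $(\gr_{w_j})_j$ and by $(\gr_{z_j})_j$.

\begin{lemma}\label{lem:cycles}
The chains
\[
\Theta^w=\sum_{m=0}^{M-1}\omega_{m+1}\Theta_m,\qquad
\Theta^z=\sum_{m=0}^{M-1}\zeta_m\Theta_m
\]
are cycles of degree zero for the $w$--weights and the $z$--weights, respectively.
After the other variables are set to $1$, they represent the top classes of
$\CF^-(\gs,\bs,w_0)$ and $\CF^-(\gs,\bs,z_M)$, respectively.
\end{lemma}

\begin{proof}
For $0<m<M$ there are two bigons in $N$ ending at $\eta_m$. One starts at $\theta_m$,
lies on the $w$ side of $\beta_g$, and covers the $w_j$ with $j>m$. The other starts
at $\theta_{m-1}$, lies on the $z$ side, and covers the $z_j$ with $j<m$.

Pushing $\beta_g$ across the bigons on the $z$ side misses every $w_j$ and leaves
only the intersection point $\theta_{M-1}$. Hence $\gr_{w_j}(\Theta_{M-1})=0$.
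Similarly $\gr_{z_j}(\Theta_0)=0$. The bigons now give
\begin{equation}\label{eq:grTheta}
\gr_{w_j}(\Theta_m)=2(j-m-1)_+,\qquad \gr_{z_j}(\Theta_m)=2(m-j)_+,
\end{equation}
so both chains have degree zero.

For $\gr_{w_0}$, and also for $\gr_{z_M}$, the $\Theta_m$ have grading $0$ and all
other generators have negative grading. A holomorphic disk of index one leaving
$\Theta_m$ therefore misses $w_0$. Its domain is a combination of thin bigons plus
an alternating sum of consecutive bigons in $N$. Consecutive bigons lie on opposite
sides of $\beta_g$, so by positivity the domain is a single bigon. The thin bigons
cancel in pairs. The two bigons ending at $\eta_m$ each contribute the coefficient
$\omega_m$ to $\partial\Theta^w$, and each contribute $\zeta_m$ to
$\partial\Theta^z$. So both chains are cycles. In either of the two stated
specializations we get $\sum_m\Theta_m$, a nonzero cycle in the highest grading of
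the complex.
\end{proof}

\subsection{Grading shifts of triangles}
For $\psi\in\pi_2(\q,\Theta_m,\x)$, add the exponents of the coefficient of
$\Theta_m$ to the multiplicities of $\psi$:
\[
N^w_j(\psi)=n_{w_j}(\psi)+(j-m-1)_+,\qquad N^z_j(\psi)=n_{z_j}(\psi)+(m-j)_+ .
\]

\begin{proposition}\label{prop:triangle}
Let $\psi\in\pi_2(\q,\Theta_m,\x)$. Put $s=s(\fs_{w_0}(\psi))$ and $\tau=s-A(\x)$.
Then for $0\le j\le M$,
\begin{align}
N_j^w-N_j^z&=j-\tau,\label{eq:diff}\\
\gr_{p_j}(\q)&=\gr_w(\x)+c(s-j)+\ind\psi-2N^w_j\label{eq:grw}\\
&=\gr_z(\x)+c(s+k/d-j)+\ind\psi-2N^z_j.\label{eq:grz}
\end{align}
For $0<t<M$,
\begin{equation}\label{eq:second}
N^w_{t-1}-2N^w_t+N^w_{t+1}=
\begin{cases}1&\text{if }q_t\in\q,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
The multiplicity of $\partial\psi$ along a curve changes only at corners of $\psi$.
There it jumps by one, with a sign that can be read from a small triangle.

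The multiplicity along $\sigma$ at $p_j$ is $n_{w_j}-n_{z_j}$. It increases by one
from $j=m$ to $j=m+1$ and is otherwise constant. The quantity
$(j-m-1)_+-(m-j)_+$ increases by one at every step except that one. Hence
$N^w_j-N^z_j=j-\tau'$ for some integer $\tau'$.

Put $r_j=s(\fs_{w_j}(\psi))$. Apply \ref{P:triple} to the pair $(w_j,z_j)$, and use
\eqref{eq:grTheta}. This gives
\[
\gr_{p_j}(\q)-\ind\psi=\gr_w(\x)+c(r_j)-2N_j^w=\gr_z(\x)+c(r_j+k/d)-2N^z_j .
\]
By \ref{P:alex} and \eqref{eq:c}, the second equality says that
$r_j=A(\x)+\tau'-j$. Since $r_0=s$, we get $\tau'=\tau$ and $r_j=s-j$. This proves
\eqref{eq:diff}--\eqref{eq:grz}.

Finally, consider the arc of $\gamma_g$ going up from $\theta_t$ to $\theta_{t-1}$.
The multiplicities of $\partial\psi$ at its two ends are $n_{w_{t+1}}-n_{w_t}$ and
$n_{z_t}-n_{z_{t-1}}$, and the only possible corner in its interior is $q_t$. So the
first multiplicity minus the second equals the right side of \eqref{eq:second},
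which we call $\kappa$. Passing from $n$ to $N$ adds $1$ to the first if $t>m$, and
subtracts $1$ from the second if $t\le m$. Thus
\[
(N^w_{t+1}-N^w_t)-(N^z_t-N^z_{t-1})=\kappa+1 .
\]
By \eqref{eq:diff}, $N^z_t-N^z_{t-1}=N^w_t-N^w_{t-1}-1$, and \eqref{eq:second}
follows.
\end{proof}

For the small triangle $\psi_{\x,t}$ we have $N^w_j=(j-t)_+$ and $N^z_j=(t-j)_+$.
So \eqref{eq:diff} gives
\begin{equation}\label{eq:small}
s(\fs_{w_0}(\psi_{\x,t}))=A(\x)+t .
\end{equation}

\section{A chain map to the mapping cone}\label{sec:map}

\subsection{The mapping cone over $R$}
Let $\mathsf{CF}^w=\CF^-(\as,\bs,w)\otimes_{\F[U]}R$, where $U$ acts on $R$ as
$u_0\cdots u_M$ and $\deg\x=\gr_w(\x)\one$. This is the complex of
$(\Sigma,\as,\bs)$ with $w$--weights. Define $\mathsf{CF}^z$ in the same way. Put
\[
\Gens_l=\{\x\in\T_\alpha\cap\T_\beta:\fs_w(\x)=\fs_l\},\qquad
\cc_l=\bigl(c(s_l-j)\bigr)_{j=0}^M .
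\]
The vectors $\cc_l$ are pairwise distinct, since $c(s)-c(s-1)$ is a nonconstant
linear function of $s$. For $\x\in\Gens_l$, put $\tau_l(\x)=s_l-A(\x)$. This is an
integer by \eqref{eq:diff}.

Let $\sB_l$ be the summand of $\mathsf{CF}^w$ spanned by $\Gens_l$, with degrees
raised by $\cc_l$. Let $\sB'_l$ be the summand of $\mathsf{CF}^z$ spanned by
$\Gens_l$, with degrees raised by $\cc_{l+1}$. Then $\Psi\colon\sB_l'\to\sB_{l+1}$ is
an equivalence. Let $\sA_l\subset\sB_l$ be the free submodule with generators
$\omega_{\tau_l(\x)}\x$ for $\x\in\Gens_l$. Write $v_l$ for the inclusion, and define
\[
v'_l\colon\sA_l\to\sB_l',\quad
\omega_{\tau_l(\x)}\x\mapsto\zeta_{\tau_l(\x)}\x,
\qquad\qquad h_l=\Psi\circ v_l'.
\]
Let $\sX$ be the cone of $v+h$ over the ranges in \eqref{eq:cone}, with the degrees
of the $\sB_l$ lowered by $\one$.

\begin{lemma}\label{lem:X}
$\sX$ is an $R$--complex, and $\sX^\infty=X^\infty_{\lambda,\ft,n,a,b}$ with the
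filtrations and grading \eqref{eq:table}.
\end{lemma}

\begin{proof}
Let $\phi\in\pi_2(\x,\y)$ be nonnegative, and put $t=\tau_l(\x)$ and
$t'=\tau_l(\y)$. Since $t'-t=n_z(\phi)-n_w(\phi)$, for each $j$ we have
\[
n_w(\phi)+(j-t)_+-(j-t')_+=n_z(\phi)+(t-j)_+-(t'-j)_+ .
\]
The left side is nonnegative if $j\le t'$, and the right side is nonnegative if
$j\ge t'$. So $\sA_l$ is a subcomplex, and the equality says that $v_l'$ is a chain
map. By \ref{P:alex} and \eqref{eq:c}, $\deg_j\x$ in $\sB_l$ exceeds $\deg_j\x$ in
$\sB'_l$ by $2(j-t)$. Hence $v_l'$ has degree zero.

Now apply \eqref{eq:dictionary} to $[\x,i,j]=U^{-i}\x$, noting that $j-s_l=i-t$. In
$\sB_l^\infty$ it has $\II=i$ and $\JJ=i+e_l-n$, by \eqref{eq:c}. In $\sA_l^\infty$
it is $U^{-i-(-t)_+}$ times the generator $\omega_t\x$. Therefore
\[
\II=i+(-t)_+=\max\{i,j-s_l\},\quad
\JJ=i+(n-t)_++e_l-n=\max\{i-n,j-s_l\}+e_l .
\]
Its image under $h_l$ is $U^{-i-(-t)_++t_+}\Psi(\x)=U^{s_l-j}\Psi(\x)$. The gradings
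agree with \eqref{eq:table} by construction.
\end{proof}

\subsection{Triangle maps}
Let $\bar R=\F[[u_0,\dots,u_M]]$. Counting triangles against $\Theta^w$ with
$w$--weights gives the map
\[
f^w(\q)=\sum_{m,\x}\ \sum_{\substack{\psi\in\pi_2(\q,\Theta_m,\x)\\ \ind\psi=0}}
\#\mathcal M(\psi)\,\prod_ju_j^{N_j^w(\psi)}\,\x
\]
from $\sC\otimes\bar R$ to $\mathsf{CF}^w\otimes\bar R$. Define
$f^z\colon\sC\otimes\bar R\to\mathsf{CF}^z\otimes\bar R$ by the same formula with
$N^z_j$ in place of $N^w_j$.

\begin{lemma}\label{lem:homotopy}
$f^w$ and $f^z$ are well-defined chain maps, and $f^w\simeq\Psi f^z$ over $\bar R$.
\end{lemma}

\begin{proof}
We add a fourth set of curves $\ds$. For $i<g$, let $\delta_i$ be a small Hamiltonian
translate of $\beta_i$ meeting each of $\beta_i$ and $\gamma_i$ twice. For
$\delta_g$, start with the right boundary circle of $N$, and push out two fingers
parallel to $\gamma_g$. One goes left until it just crosses $\beta_g$ at the right end
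of $\sigma$. The other goes right, through $\Sigma\setminus N$, until it just crosses
$\beta_g$ at the left end of $\sigma$. Then $\delta_g$ meets $\gamma_g$ once and
misses the part of $\sigma$ between $p_M$ and $p_0$.

\emph{Admissibility.} Let $P$ be a periodic domain of $(\Sigma,\as,\gs,\bs,\ds)$ that
vanishes at every $w_j$, or at every $z_j$. Only $\gamma_g$ separates $w_0$ from
$w_1$, or $z_0$ from $z_1$, so $\gamma_g$ does not occur in $\partial P$. Since
$b_1(Y)=0$, no $\alpha$ curve occurs either. Let $Q$ be the domain between $\beta_g$
and $\delta_g$ with $n_w=1$ and $n_z=0$. Its multiplicities at the two fingertips are
$-1$ and $2$. Now $P$ is a thin domain plus a multiple of $Q$ or of $Q-[\Sigma]$. So
$P$ has coefficients of both signs unless $P=0$. It follows that only finitely many
nonnegative domains have given corners and a given weight. All polygon counts
therefore converge over $\bar R$, for either weight. In particular $f^w$ and $f^z$
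are chain maps, by Lemma~\ref{lem:cycles}.

\emph{The homotopy.} One can pass from $\bs$ to $\ds$ by isotopies and handleslides
that miss the $w_j$, and also by ones that miss the $z_j$, by going around the
boundary torus in the two directions. Let $\Xi^w$ and $\Xi^z$ be cycles representing
the top classes of $\CF^-(\bs,\ds,w)$ and $\CF^-(\bs,\ds,z)$. Let $T^w$ and $T^z$ be
the corresponding transition maps. They have the same target
$\CF^-(\as,\ds,w)=\CF^-(\as,\ds,z)$, and $T^w\Psi\simeq T^z$ by \ref{P:flip}.

Write $F_{\alpha\gamma\delta}$ and $F_{\gamma\beta\delta}$ for the triangle maps with
$w$--weights. By associativity,
\[
T^wf^w\simeq
F_{\alpha\gamma\delta}\bigl(\,\cdot\otimes
F_{\gamma\beta\delta}(\Theta^w\otimes\Xi^w)\bigr).
\]
The chain $F_{\gamma\beta\delta}(\Theta^w\otimes\Xi^w)$ has degree zero, by
Lemma~\ref{lem:cycles} and \ref{P:transition} applied at each $w_j$. It is nonzero,
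since for the single basepoint $w_0$ it represents the top class. But
$(\Sigma,\gs,\ds)$ is the standard diagram of $\#^{g-1}S^1\times S^2$, with all
basepoints in one region. Its only nonzero chain of degree zero is the top generator
$\Theta_{\gamma\delta}$. Hence
$T^wf^w\simeq F_{\alpha\gamma\delta}(\,\cdot\otimes\Theta_{\gamma\delta})$.

The same argument, with $z_M$ in place of $w_0$, applies to $T^zf^z$. It yields the
same map, because the two weights agree on $(\Sigma,\as,\gs,\ds)$. So
$T^wf^w\simeq T^zf^z\simeq T^w\Psi f^z$, and $T^w$ is a homotopy equivalence.
\end{proof}

Let $f^w_l$ and $f^z_l$ be the parts of $f^w$ and $f^z$ that count triangles with
$\fs_{w_0}(\psi)=\fv_l$. By \eqref{eq:grw} and \eqref{eq:grz}, they are the
homogeneous components of degrees $-\cc_l$ and $-\cc_{l+1}$, respectively. So they
are chain maps $\sC\to\sB_l$ and $\sC\to\sB_l'$ of degree zero, defined over $R$. A
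triangle that they count has $N^w_j,N^z_j\ge0$. By \eqref{eq:diff}, its contribution
to $f^w_l$ is $\#\mathcal M(\psi)$ times
\begin{equation}\label{eq:contribution}
\prod_ju_j^{\min\{N_j^w,N_j^z\}}\cdot\omega_{\tau_l(\x)}\x ,
\end{equation}
and its contribution to $f_l^z$ is the same with $\zeta$ in place of $\omega$. Thus
there is a chain map $f_l\colon\sC\to\sA_l$ of degree zero with $v_lf_l=f_l^w$ and
$v_l'f_l=f^z_l$.

Choose $H$ with $f^w+\Psi f^z=\partial H+H\partial$. Let $H_l\colon\sC\to\sB_l$ be its
component of degree $\one-\cc_l$, followed by projection to the span of $\Gens_l$.
Taking components of degree $-\cc_l$ gives
\begin{equation}\label{eq:chain}
v_lf_l+h_{l-1}f_{l-1}=\partial H_l+H_l\partial .
\end{equation}
If $k<0$, then $c(s_l)\to-\infty$ as $|l|\to\infty$. In that case $f_l=0$ for large
$|l|$ for degree reasons, and we take $a\ll0\ll b$ so that $f_{a-1}=f_{b+1}=0$. For
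either sign of $k$, equation \eqref{eq:chain} now says that the maps $f_l$ and $H_l$
whose targets occur in $\sX$ form a chain map of degree zero
\[
\Phi\colon\sC\longrightarrow\sX .
\]

\section{Proof of the filtered mapping cone formula}\label{sec:proof}

Put $L=|k|/d+\max|A(\x)|$, where the maximum is over $\T_\alpha\cap\T_\beta$. This
number does not depend on $M$. From now on we also take $a\ll0\ll b$ so that
\begin{equation}\label{eq:range}
-L\le s_l\le M+L\quad\Longrightarrow\quad a<l\le b .
\end{equation}

\begin{definition}
A generator of an $R$--complex is \emph{arithmetic} if its Alexander gradings
satisfy $\Al_{t-1}-\Al_t=d/k$ for all $0<t<M$.
\end{definition}

Modulo $\fm$, differentials and maps of degree zero preserve every $\Al_j$. So for
any $R$--complex $\sD$, the quotient $\sD/\fm\sD$ splits into an arithmetic summand
and a non-arithmetic summand. Maps of degree zero respect this splitting.

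\begin{lemma}\label{lem:small}
$\Phi$ induces an isomorphism between the non-arithmetic summands of $\sC/\fm\sC$ and
$\sX/\fm\sX$.
\end{lemma}

\begin{proof}
\emph{The generators.} Note that $\Al_{t-1}-\Al_t$ is half the second difference of
$j\mapsto\deg_j$ at $t$. By \eqref{eq:c}, all generators of $\sB_l$ are arithmetic.
The generator $\omega_t\x$ of $\sA_l$, where $t=\tau_l(\x)$, is non-arithmetic exactly
when $0<t<M$. All such generators occur in $\sX$, by \eqref{eq:range}.

Every generator $\q$ of $\sC$ is a corner of some class of triangles. By
\eqref{eq:grw} and \eqref{eq:second}, $\q$ is non-arithmetic exactly when $\q=\x_t$
with $0<t<M$. The point $\x_t$ belongs to $\sC$ exactly when
$\fs_{w_0}(\psi_{\x,t})=\fv_l$ for some $l$. By \eqref{eq:small}, this means that
$\x\in\Gens_l$ and $t=\tau_l(\x)$. So the small triangles give a bijection
$\x_t\mapsto\omega_t\x$ between the two sets of non-arithmetic generators.

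\emph{The matrix of $\Phi$.} Write $\y\preceq\x$ if there is a nonnegative
$\phi\in\pi_2(\x,\y)$ with $n_w(\phi)=0$. This is a partial order, since $b_1(Y)=0$.
We show that the matrix is triangular for this order, with ones on the diagonal.

Suppose that $\psi\in\pi_2(\x_t,\Theta_m,\y)$ contributes modulo $\fm$, where
$0<t<M$. Then $\psi\ge0$, and $\min\{N^w_j,N^z_j\}=0$ for all $j$ by
\eqref{eq:contribution}. Equations \eqref{eq:diff} and \eqref{eq:second} force
\[
N^w_j=(j-t)_+,\qquad N^z_j=(t-j)_+ ,
\]
and the output is $\omega_t\y$. From $N^w_t=N^z_t=0$ we get $m\in\{t-1,t\}$. If
$m=t-1$, then $n_{w_M}(\psi)=n_{z_{M-1}}(\psi)=0$. But $w_M$ and $z_{M-1}$ lie in the
lower right and upper left regions at $x_*$. Since $x_*$ is a corner of $\psi$, the sum
of these two multiplicities exceeds the sum of the other two by one. This contradicts
$\psi\ge0$, so $m=t$.

The difference $\psi-\psi_{\x,t}$ thus has no corners on $\gs$. It vanishes at $w_0$
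and $w_1$, so $\gamma_g$ does not occur in its boundary. Hence
\[
\psi=\psi_{\x,t}+\phi+S,
\]
where $S$ is a thin periodic domain and $\phi\in\pi_2(\x,\y)$ has $n_w(\phi)=0$.
Every region of $(\Sigma,\as,\bs)$ contains a point outside the supports of
$\psi_{\x,t}$ and $S$. Therefore $\phi\ge0$, and $\y\preceq\x$. If $\y=\x$, then
$\phi=0$. In that case $S=0$ too, since otherwise $\psi$ would be negative near some
$\theta_i^-$. So the diagonal entry is $\#\mathcal M(\psi_{\x,t})=1$.
\end{proof}

\begin{lemma}\label{lem:bound}
There is a constant $E$, independent of $M$, $j$, $a$ and $b$, such that
$H_*(\widehat\sC^j)$ and $H_*(\widehat\sX^j)$ are supported in gradings
$|\Al_j|\le E$.
\end{lemma}

\begin{proof}
For $\sC$, this holds because $H_*(\widehat\sC^j)$ is a summand of the fixed
finite-dimensional group $\widehat{\HFK}(Y_\lambda,K_{1,\lambda})$.

In $\sX$, the generators of $\sB_l$ have Alexander grading
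\[
\Al_j=\rho_l:=\frac{2d(s_l-j)-k-d}{2k},
\]
and $\rho_{l+1}=\rho_l+1$. A generator $\omega_t\x$ of $\sA_l$ has grading $\rho_l$ if
$t>j$, and grading $\rho_{l+1}$ if $t\le j$. In the first case $\omega_t$ specializes
to $1$, and in the second case $\zeta_t$ does. It suffices to show that the summand
of $\widehat\sX^j$ in grading $\rho_l$ is acyclic when $|s_l-j|>L$.

Ignore the ranges \eqref{eq:cone} for a moment. If $s_l-j>L$, then $t>j$ for all
generators of $\sA_{l-1}$ and $\sA_l$. The summand is then the cone of the
isomorphism $v_l\colon\widehat\sA^j_l\to\widehat\sB^j_l$. If $s_l-j<-L$, then $t<j$
for all those generators. The summand is then the cone of
$h_{l-1}\colon\widehat\sA^j_{l-1}\to\widehat\sB^j_l$, which is an isomorphism
followed by the homotopy equivalence $\Psi$. Both cones are acyclic.

It remains to see that $\sX$ contains both ends of each such map or neither. For
$a<l\le b$ it contains both. By \eqref{eq:range}, if $k>0$ the other maps are $v_l$
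for $l>b$ and $h_{l-1}$ for $l\le a$, and $\sX$ contains neither end. If $k<0$, they
are $v_l$ for $l\le a$ and $h_{l-1}$ for $l>b$. Then $\sX$ contains both ends of $v_a$
and of $h_b$, and neither end of the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $M\ge\max\{n,2\}$ with
\begin{equation}\label{eq:M}
(M-1)\,d/|k|>2E ,
\end{equation}
and then take any $a\ll0$ and $b\gg0$ as above. We claim that $\Phi$ is an
equivalence.

The nonzero matrix entries of the differential of $\Cone(\Phi)$ are monomials. Cancel
entries equal to $1$ until none remain. The result is an equivalent $R$--complex $\sD$
whose differential vanishes modulo $\fm$. Its generators form a basis for the homology
of $\Cone(\Phi)$ modulo $\fm$. By Lemma~\ref{lem:small}, they are all arithmetic.

Suppose that $\prod_iu_i^{m_i}\xi'$ occurs in $\partial\xi$, for generators $\xi$ and
$\xi'$ of $\sD$. Then $2m_i=\deg_i\xi'-\deg_i\xi+1$. Both generators are arithmetic, so
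$m_i$ is an affine function of $i$. It is not identically zero, so it cannot vanish at
two consecutive indices. Hence the differential of $\widehat\sD^j$ is zero for every
$j$.

Every generator $\xi$ of $\sD$ therefore gives a nonzero class in
$H_*(\widehat\sD^j)$, for every $j$. This group is the homology of the cone of
$\widehat\sC^j\to\widehat\sX^j$. So $|\Al_j(\xi)|\le E$ for every $j$, by
Lemma~\ref{lem:bound}. But $\xi$ is arithmetic, so
\[
\Al_0(\xi)-\Al_{M-1}(\xi)=(M-1)\,d/k ,
\]
which contradicts \eqref{eq:M}. Thus $\sD=0$, and $\Phi$ is an equivalence.

By Section~\ref{ssec:multi}, $\Phi$ specializes to a grading-preserving,
doubly-filtered homotopy equivalence $\sC^\infty\to\sX^\infty$. By \eqref{eq:Cinfty}
and Lemma~\ref{lem:X}, these complexes are
$\CFK^\infty(Y_\lambda,K_{n,\lambda},\ft)$ and $X^\infty_{\lambda,\ft,n,a,b}$.
\end{proof}

\begin{thebibliography}{HHSZ22}

\bibitem[Eft06]{Eft}
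E.~Eftekhary, \emph{Heegaard Floer homology and Morse surgery}, preprint, 2006.

\bibitem[Hed07]{Hedden}
M.~Hedden, \emph{Knot Floer homology of Whitehead doubles}, Geom. Topol.
\textbf{11} (2007), 2277--2338.

\bibitem[HL24]{HL}
M.~Hedden and A.~S. Levine, \emph{A surgery formula for knot Floer homology},
Quantum Topol. \textbf{15} (2024), 229--336.

\bibitem[HHSZ22]{HHSZ}
K.~Hendricks, J.~Hom, M.~Stoffregen, and I.~Zemke, \emph{An involutive dual knot
surgery formula}, arXiv:2205.12798.

\bibitem[JTZ21]{JTZ}
A.~Juh\'asz, D.~P. Thurston, and I.~Zemke, \emph{Naturality and mapping class groups
in Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{273} (2021), no.~1338.

\bibitem[LY22]{LY}
Z.~Li and F.~Ye, \emph{Knot surgery formulae for instanton Floer homology I: the main
theorem}, arXiv:2206.10077.

\bibitem[OS04a]{OSknot}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math.
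\textbf{186} (2004), 58--116.

\bibitem[OS04b]{OSclosed}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological invariants for
closed three-manifolds}, Ann. of Math. (2) \textbf{159} (2004), 1027--1158.

\bibitem[OS06]{OSfour}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic triangles and invariants for smooth
four-manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

\bibitem[OS08]{OSinteger}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries},
Algebr. Geom. Topol. \textbf{8} (2008), 101--153.

\bibitem[OS11]{OSrational}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational surgeries},
Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem[Ras03]{Ras}
J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard
University, 2003.

\bibitem[Tru21]{Truong}
L.~Truong, \emph{A refinement of the Ozsv\'ath--Szab\'o large integer surgery formula
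and knot concordance}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1757--1771.

\bibitem[Zem15]{ZemGraph}
I.~Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

\bibitem[Zem19]{ZemGradings}
I.~Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology},
Quantum Topol. \textbf{10} (2019), 207--323.

\bibitem[Zem23]{ZemGeneral}
I.~Zemke, \emph{A general Heegaard Floer surgery formula}, arXiv:2308.15658.

\bibitem[Zho22]{Zhou}
H.~Zhou, \emph{A filtered mapping cone formula for cables of the knot meridian},
arXiv:2208.11289.

\end{thebibliography}

\end{document}
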